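\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Arr}{Arr}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}

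\title[A short proof of localization without left properness]
{A short proof of left Bousfield localization without left properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batanin and White proved that a combinatorial semi-model category whose generating cofibrations have cofibrant domains can be left Bousfield localized, as a semi-model category, at any set of morphisms. We give a short and elementary proof, which does not need the condition on the domains. The main observation is that a morphism $f$ is a local trivial cofibration between cofibrant objects exactly when one natural map $Gf\to f$ has a section. A countable induction then produces the generating trivial cofibrations. The proof does not use Smith's theorem, the accessibility of any class of equivalences, or the theory of weak model categories.
\end{abstract}

\maketitle

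\section{Introduction}

Left Bousfield localization enlarges the weak equivalences of a model category while keeping its cofibrations. It began with the homological localization of spaces \cite{Bou75}, and it has become the standard way to build stable model structures on spectra \cite{Hov01} and models for higher categories \cite{Rez10}.

The classical existence theorems are due to Hirschhorn \cite{Hir03} for cellular model categories and to Smith (see \cite{Bar10, Bek00}) for combinatorial ones. Both assume left properness, and an example of Voevodsky \cite[Example 3.48]{Voe10} shows that this assumption cannot simply be deleted. What survives is a \emph{semi-model structure} \cite{Hov98, Spi01}, in which the axioms on trivial cofibrations are imposed only for morphisms with cofibrant domain. Special cases were found by Goerss and Hopkins \cite{GH04} and by Harper and Zhang \cite{HZ19}. Batanin and White \cite{BW24} proved a general theorem in the combinatorial setting, answering a question of Barwick. Henry \cite{Hen23} gave a different proof, and Carmona \cite{Car23} treated the cellular setting. The purpose of this paper is to give a simpler proof of the combinatorial theorem, in the following form.

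\begin{main}\label{main}
Let $\M$ be a combinatorial semi-model category and let $\cC$ be a set of morphisms of $\M$. The cofibrations of $\M$ and the $\cC$-local equivalences are the cofibrations and weak equivalences of a combinatorial semi-model structure $L_\cC\M$, in which the fibrant objects are the $\cC$-local objects. The identity $\M\to L_\cC\M$ is left Quillen. Every left Quillen functor of semi-model categories $F:\M\to\N$ that sends $\cC$ to weak equivalences is also left Quillen as a functor $L_\cC\M\to\N$.
\end{main}

As in \cite[\S4]{BW24}, the members of $\cC$ are first replaced by weakly equivalent cofibrations between cofibrant objects. This does not change the local objects or the local equivalences, and the hypothesis on $F$ refers to the replacements.

Theorem \ref{main} is \cite[Theorem A]{BW24} without the assumption that the generating cofibrations have cofibrant domains. Henry's results also dispense with that assumption, so our contribution is the proof.

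The difficulty is to find a \emph{set} of generating trivial cofibrations. Batanin and White prove a semi-model version of Smith's theorem. To apply it, they show that the local objects and the local equivalences with cofibrant domain form accessible categories, using the fact that sufficiently filtered colimits are homotopy colimits. Henry localizes in the wider setting of weak model categories, modifies the result by a saturation theorem, and then applies a recognition theorem for semi-model categories. In place of these steps we use one elementary fact. Given an endofunctor $G$ and a natural transformation $\eps:G\to \mathrm{Id}$, call an object $x$ \emph{split} if $\eps_x:Gx\to x$ has a section.

\begin{main}\label{main-split}
Let $\lambda$ be an uncountable regular cardinal and $\cK$ a locally $\lambda$-presentable category. Let $G:\cK\to\cK$ preserve $\lambda$-filtered colimits, and let $\eps:G\to\mathrm{Id}$ be a natural transformation. Then every morphism from a $\lambda$-presentable object to a split object factors through a $\lambda$-presentable split object.
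\end{main}

Theorem \ref{main-split} is a special case of results of Ulmer \cite{Ulm77}; see \cite[\S\S3--4]{Pos23} and, for coalgebras, \cite{AP04}. In this case the known argument reduces to one short induction, which we give in full in Section \ref{sec:split}, after fixing definitions in Section \ref{sec:prelim}. We prove Theorem \ref{main} in Section \ref{sec:loc}.

Here is the idea. For a cofibration $f:X\to Y$ between cofibrant objects, being a local equivalence is a lifting property, which is why left properness plays no role. In fact it suffices to solve a \emph{single} lifting problem, built functorially from $f$ by the small object argument. That $X$ is cofibrant and that $f$ is a cofibration are conditions of the same kind. Together, the three conditions say that $f$ is split for a suitable endofunctor of the arrow category. Theorem \ref{main-split} then shows that the $\lambda$-presentable local trivial cofibrations between cofibrant objects suffice as new generators. No homotopy colimit has to be analyzed, because a section is a map \emph{out of} $f$, and such maps can be assembled along any chain.

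Several ingredients come from earlier work, of which the closest is \cite{Hen23}. From there we take the use of iterated relative cylinders, and the idea of testing a cofibration by composing it with a fibrant replacement of its codomain. Viewing cofibrations as coalgebras is standard in the theory of weak factorization systems \cite{Gar09, Hen23}. The pullback in our endofunctor is the one used by Bousfield and Friedlander \cite[Appendix A]{BF78} and by Carmona \cite{Car23}. Solving lifting problems by factoring them through small trivial cofibrations is Smith's idea \cite{Bek00}. What appears to be new is the description of the local trivial cofibrations by one splitting condition (Proposition \ref{prop:G}), and the direct route from there to the theorem.

In Section \ref{sec:app} we apply Theorem \ref{main} to categories of algebras, and we explain when the generating trivial cofibrations can be taken to have cofibrant domains.

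\section{Preliminaries}\label{sec:prelim}

This section collects all the background that the proof uses. We say that $f$ \emph{lifts against} $p$ if $f$ has the left lifting property with respect to $p$. For a class $\sH$ of morphisms, $\inj\sH$ consists of the morphisms against which every member of $\sH$ lifts, and $\cof\sH$ consists of the morphisms that lift against $\inj\sH$. An object $Z$ is \emph{$\sH$-injective} if $Z\to\ast$ lies in $\inj\sH$. We regard commutative squares as morphisms of the arrow category $\Arr(\M)$. The following definitions agree with those of \cite{BW24}.

\begin{definition}\label{def:semi}
A \emph{semi-model category} is a bicomplete category with classes of weak equivalences, fibrations and cofibrations such that:
\begin{enumerate}
\item[M1] A pullback of a fibration is a fibration.
\item[M2] Weak equivalences satisfy two out of three.
\item[M3] Each class contains the isomorphisms and is stable under composition and retracts.
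\item[M4] (i) Cofibrations lift against trivial fibrations. (ii) Trivial cofibrations with cofibrant domain lift against fibrations.
\item[M5] There are functorial factorizations (i) of all morphisms, as a cofibration followed by a trivial fibration, and (ii) of morphisms with cofibrant domain, as a trivial cofibration followed by a fibration.
\end{enumerate}
It is \emph{combinatorial} if it is locally presentable and there are sets $I$ and $J$ such that the trivial fibrations are $\inj I$ and the fibrations are $\inj J$. A left adjoint is \emph{left Quillen} if its right adjoint preserves fibrations and trivial fibrations.
\end{definition}

By the retract argument, in any semi-model category a morphism is a cofibration if and only if it lifts against all trivial fibrations. Likewise, a morphism with cofibrant domain is a trivial cofibration if and only if it lifts against all fibrations. Following Henry, we call a cofibration with cofibrant domain a \emph{core cofibration}.

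We use the following facts from \cite[Chapter 1]{AR94}. If $\cK$ is locally $\lambda$-presentable, then so is $\Arr(\cK)$, and both remain so when the regular cardinal $\lambda$ is increased. Each object is $\mu$-presentable for some $\mu$. The $\lambda$-presentable objects form a set up to isomorphism and are closed under colimits of size less than $\lambda$. For every object $x$, the $\lambda$-presentable objects over $x$ form a $\lambda$-filtered category with colimit $x$. Finally, $\lambda$-filtered colimits commute with pullbacks.

We also need the small object argument in a well-known form (compare \cite[\S7]{Dug01}).

\begin{lemma}\label{lem:soa}
Let $\M$ be locally presentable and let $H$ be a set of $\lambda$-presentable objects of $\Arr(\M)$. There is a functorial factorization of morphisms, as a member of $\cof H$ followed by a member of $\inj H$, that preserves $\lambda$-filtered colimits.
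\end{lemma}

\begin{proof}
Run the small object argument for $\lambda$ steps. One step attaches to the domain of $f$ a copy of $h$ for each $h\in H$ and each element of $\Arr(\M)(h,f)$. The functors $\Arr(\M)(h,-)$ preserve $\lambda$-filtered colimits, and the rest of the construction consists of colimits.
\end{proof}

From now on $\M$ is a combinatorial semi-model category with generating sets $I$ and $J$. The statement of Theorem \ref{main} involves its homotopy function complexes $\map(-,-)$, for which we refer to \cite[\S2]{Spi01} and \cite[3.61--3.66]{Bar10}. We use only these facts:
\begin{itemize}
\item The functor $\map(-,-)$ preserves weak equivalences in each variable.
\item Every cofibrant and fibrant object $Z_0$ extends to a \emph{simplicial frame}. This is a simplicial object $Z_\bullet$ whose structure maps are weak equivalences and whose matching maps are fibrations.
\item For such a frame, $\map(A,Z_0)$ is weakly equivalent to the simplicial set $\M(A,Z_\bullet)$, naturally in the cofibrant object $A$.
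\end{itemize}
The next lemma is the usual translation into lifting properties. We include the proof to show that the semi-model axioms suffice.

\begin{lemma}\label{lem:frame}
For each fibrant object $Z$ there are fibrations $m_n:Z_n\to M_n$, $n\geq 0$, such that:
\begin{enumerate}
\item each $Z_n$ admits a trivial fibration to $Z$;
\item $M_0=\ast$, and $M_n\to\ast$ is a finite composite of pullbacks of the $m_k$ with $k<n$;
\item for a core cofibration $f$, the map $\map(f,Z)$ is a weak equivalence if and only if $f$ lifts against every $m_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a trivial fibration $Z_0\to Z$ with $Z_0$ cofibrant, and a frame $Z_\bullet$. For a simplicial set $K$, define $Z^K$ by $\M(A,Z^K)\cong \mathrm{sSet}(K,\M(A,Z_\bullet))$. Let $m_n$ be the matching map $Z_n=Z^{\Delta^n}\to Z^{\partial\Delta^n}$. For finite simplicial sets $K\subset L$, the map $Z^L\to Z^K$ is a composite of pullbacks of matching maps, with one pullback of $m_k$ for each nondegenerate $k$-simplex not in $K$. This gives (2). It also shows that the weak equivalence $Z_n\to Z_0$ induced by a vertex is a fibration, which gives (1).

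Next, the fibration $Z_n\to Z^{\Lambda^n_k}$ is trivial, by induction on $n$. Indeed, $\Lambda^n_k$ is built from its vertex $k$ by filling horns of lower dimension, so $Z^{\Lambda^n_k}\to Z_0$ is a trivial fibration, and two out of three applies. By adjunction, $\M(f,Z_\bullet)$ is therefore a Kan fibration. So it is a weak equivalence if and only if every $\partial\Delta^n\to\Delta^n$ lifts against it. By adjunction again, this is (3).
\end{proof}

\section{Split objects in locally presentable categories}\label{sec:split}

This section contains the only cardinality argument that we need beyond the small object argument.

\begin{proof}[Proof of Theorem \ref{main-split}]
Let $s:x\to Gx$ be a section of $\eps_x$, and let $u_0:x_0\to x$ be a morphism with $x_0$ $\lambda$-presentable. Let $\cD$ be the $\lambda$-filtered category of $\lambda$-presentable objects $z\to x$ over $x$. Then $x$ is the colimit over $\cD$ of the objects $z$, and $Gx$ is the colimit of the objects $Gz$. We construct objects $u_n:x_n\to x$ of $\cD$, morphisms $t_n:x_n\to x_{n+1}$ of $\cD$, and morphisms $s_n:x_n\to Gx_{n+1}$ of $\cK$ such that
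\begin{enumerate}
\item[(a)] $Gu_{n+1}\circ s_n=s\circ u_n$,
\item[(b)] $\eps_{x_{n+1}}\circ s_n=t_n$,
\item[(c)] $s_n\circ t_{n-1}=Gt_n\circ s_{n-1}$, if $n\geq1$.
\end{enumerate}

Suppose the construction has reached $x_n$. Since $x_n$ is $\lambda$-presentable, $su_n$ factors through some $Gz$. Since $\cD$ is filtered, we may assume that $z$ receives a morphism of $\cD$ from $x_n$. Taking $x_{n+1}=z$ gives $t_n$ and $s_n$ satisfying (a).

The two sides of (b) agree after composition with $u_{n+1}$, as both become $u_n$. The two sides of (c) agree after composition with $Gu_{n+1}$, as both become $su_{n-1}$. Their domains are $\lambda$-presentable. Hence there is a morphism $w:x_{n+1}\to z'$ of $\cD$ such that (b) holds after composition with $w$, and (c) holds after composition with $Gw$. Replace $x_{n+1}$, $t_n$ and $s_n$ by $z'$, $wt_n$ and $Gw\circ s_n$. Now all three equations hold.

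Let $y$ be the colimit of $x_0\to x_1\to\cdots$, with structure maps $v_n:x_n\to y$. Then $u_0$ factors through $y$, and $y$ is $\lambda$-presentable because $\lambda$ is uncountable. By (c), the morphisms $Gv_{n+1}\circ s_n:x_n\to Gy$ are compatible, so they define $\sigma:y\to Gy$. By (b), $\eps_y\sigma v_n=v_{n+1}t_n=v_n$ for all $n$. Thus $\sigma$ is a section of $\eps_y$.
\end{proof}

\section{Left Bousfield localization for combinatorial semi-model categories}\label{sec:loc}

Fix a set $\cC$ of core cofibrations of $\M$. An object $Z$ is \emph{$\cC$-local} if it is fibrant and $\map(c,Z)$ is a weak equivalence for each $c\in\cC$. A morphism $f$ is a \emph{$\cC$-local equivalence} if $\map(f,Z)$ is a weak equivalence for each $\cC$-local $Z$. We usually omit the prefix $\cC$.

Every weak equivalence is a local equivalence. The local equivalences are the morphisms inverted by a family of functors to the homotopy category of simplicial sets. So they are closed under retracts and satisfy two out of three. They also satisfy two out of six: if $gf$ and $hg$ are local equivalences, then so are $f$, $g$ and $h$. Put
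\[
\sT=\{\text{core cofibrations that are local equivalences}\}.
\]
We first describe the local objects by injectivity with respect to a set. We then describe $\sT$ by a splitting condition, and deduce the two halves of Theorem \ref{main}.

For a core cofibration $f:A\to B$, use M5(i) to factor the codiagonal as
\[
B\amalg_AB\xrightarrow{\ \nabla f\ }D\longrightarrow B .
\]
The two inclusions $\iota_0,\iota_1:B\to B\amalg_AB$ are pushouts of $f$. Hence $\nabla f$ is a core cofibration, and the two morphisms $e_k=\nabla f\circ\iota_k:B\to D$ are trivial cofibrations with cofibrant domain. They satisfy $e_0f=e_1f$. Define the set
\[
S=\{\nabla^nc : c\in\cC,\ n\geq0\}.
\]

\begin{lemma}\label{lem:closure}
Every member of $\cof(J\cup\sT)$ with cofibrant domain lies in $\sT$. Moreover, $\sT$ is closed under $\nabla$, so $S\subset\sT$.
\end{lemma}

\begin{proof}
The class $\inj(J\cup\sT)$ contains the trivial fibrations. By Lemma \ref{lem:frame}(3), it also contains the fibrations $m_n$ attached to any local object. A morphism with cofibrant domain that lifts against all of these is a core cofibration, and it is a local equivalence by Lemma \ref{lem:frame}(3) again.

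In particular, if $f\in\sT$, then its pushout $\iota_0$ lies in $\sT$. Since $\nabla f\circ\iota_0$ is a weak equivalence, $\nabla f\in\sT$. Finally, $\cC\subset\sT$ by definition.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\sH$ be a class of core cofibrations closed under $\nabla$. Then every fibration $q:Z\to Z'$ between $\sH$-injective objects lies in $\inj\sH$.
\end{lemma}

\begin{proof}
Let $f:A\to B$ be in $\sH$, and let $u:A\to Z$ and $v:B\to Z'$ satisfy $qu=vf$. Extend $u$ along $f$ to $g:B\to Z$. Extend $(qg,v):B\amalg_AB\to Z'$ along $\nabla f$ to $h:D\to Z'$. Since $e_0$ lifts against $q$, there is $k:D\to Z$ with $ke_0=g$ and $qk=h$. Then $ke_1$ is the required lift, because $ke_1f=ke_0f=u$ and $qke_1=he_1=v$.
\end{proof}

\begin{lemma}\label{lem:local}
For a fibrant object $Z$, the following are equivalent: $Z$ is local; $Z$ is $\sT$-injective; $Z$ is $S$-injective.
\end{lemma}

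\begin{proof}
We use parts (1)--(3) of Lemma \ref{lem:frame}. If $Z$ is local, then $m_0:Z_0\to\ast$ lies in $\inj\sT$ by (3). Any morphism from a cofibrant object to $Z$ factors through $Z_0$ by (1), so $Z$ is $\sT$-injective. This implies $S$-injectivity, since $S\subset\sT$.

Now let $Z$ be $S$-injective. By (1), so is every $Z_n$. If $m_k\in\inj S$ for all $k<n$, then $M_n$ is $S$-injective by (2), so $m_n\in\inj S$ by Lemma \ref{lem:lift}. By induction, every $m_n$ lies in $\inj S$. Since $\cC\subset S$, part (3) shows that $Z$ is local.
\end{proof}

Fix an uncountable regular cardinal $\lambda$ such that $\M$ is locally $\lambda$-presentable and every member of $I\cup J\cup S$ is $\lambda$-presentable in $\Arr(\M)$. Let $f:X\to Y$ be any morphism. Apply Lemma \ref{lem:soa} for the set $J\cup S$ twice: first factor $Y\to\ast$ through $r:Y\to RY$, and then factor $rf$. This gives a square, functorial in $f$,
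\begin{equation}\label{eq:test}
\vcenter{\xymatrix{X\ar[r]^a\ar[d]_f & E\ar[d]^q\\ Y\ar[r]_r & RY}}
\end{equation}
in which $a$ and $r$ lie in $\cof(J\cup S)$, while $q$ and $RY\to\ast$ lie in $\inj(J\cup S)$.

\begin{lemma}\label{lem:test}
The morphism $q$ lies in $\inj\sT$. A core cofibration $f$ lies in $\sT$ if and only if the square \eqref{eq:test} has a lift.
\end{lemma}

\begin{proof}
The objects $E$ and $RY$ are fibrant and $S$-injective, hence $\sT$-injective by Lemma \ref{lem:local}. So the fibration $q$ lies in $\inj\sT$ by Lemma \ref{lem:lift}, and a lift exists whenever $f\in\sT$.

Conversely, let $f$ be a core cofibration and let $d:Y\to E$ be a lift. By Lemma \ref{lem:closure}, both $df=a$ and $qd=r$ are local equivalences. By two out of six, so is $f$.
\end{proof}

\begin{proposition}\label{prop:G}
There are an endofunctor $G$ of $\Arr(\M)$ preserving $\lambda$-filtered colimits and a natural transformation $\eps:G\to\mathrm{Id}$ whose split objects are exactly the members of $\sT$.
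\end{proposition}

\begin{proof}
Let $f:X\to Y$ be any morphism. Apply Lemma \ref{lem:soa} for the set $I$ twice. First form a cofibrant replacement $\pi:QX\to X$. Then factor $(f,a)\circ\pi:QX\to Y\times_{RY}E$ as a cofibration $Gf$ followed by a trivial fibration $t$:
\[
\xymatrix{
QX\ar[r]^{\pi}\ar[d]_{Gf} & X\ar[d]^{(f,a)}\ar@{=}[r] & X\ar[d]^f\\
P\ar[r]_-{t} & Y\times_{RY}E\ar[r] & Y.}
\]
Let $\eps_f:Gf\to f$ be the outer rectangle. The functor $G$ is built from the factorizations of Lemma \ref{lem:soa} and one pullback, so it preserves $\lambda$-filtered colimits.

Suppose that $\eps_f$ has a section, with components $s_0:X\to QX$ and $s_1:Y\to P$. Then $f$ is a retract of $Gf$, so it is a core cofibration. We have $ts_1=(1_Y,d)$ for some $d:Y\to E$ with $qd=r$. Also $ts_1f=(f,a)\pi s_0=(f,a)$, so $df=a$. By Lemma \ref{lem:test}, $f\in\sT$.

Conversely, let $f\in\sT$. Choose a lift $d$ in \eqref{eq:test}. As $X$ is cofibrant, we can also choose a section $s_0$ of $\pi$. Then $t\circ Gf\circ s_0=(f,a)=(1_Y,d)\circ f$. The cofibration $f$ lifts against $t$, so there is $s_1:Y\to P$ with $s_1f=Gf\circ s_0$ and $ts_1=(1_Y,d)$. The pair $(s_0,s_1)$ is a section of $\eps_f$.
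\end{proof}

Let $J_\cC\subset\sT$ be a set that contains $S$ and represents every isomorphism class of $\lambda$-presentable members of $\sT$. Call the members of $\inj(J\cup J_\cC)$ \emph{local fibrations}.

\begin{theorem}\label{thm:exists}
The cofibrations of $\M$, the local equivalences and the local fibrations form a combinatorial semi-model structure $L_\cC\M$, with generating sets $I$ and $J\cup J_\cC$. Its fibrant objects are the local objects.
\end{theorem}

\begin{proof}
The main point is the following claim.
\begin{itemize}
\item[$(\ast)$] A local equivalence $p\in\inj J_\cC$ with cofibrant domain lies in $\inj I$.
\end{itemize}
To prove it, factor $p$ as a cofibration $f$ followed by a trivial fibration. By two out of three, $f\in\sT$. Consider a square $i\to p$ with $i\in I$. Since $i$ lifts against the trivial fibration, the square factors as $i\to f\to p$. By Proposition \ref{prop:G} and Theorem \ref{main-split}, it factors further as
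\[
i\longrightarrow j\longrightarrow f\longrightarrow p,\qquad j\in J_\cC.
\]
The square $j\to p$ has a lift, and hence so does $i\to p$. This proves $(\ast)$.

Next we show that the local fibrations that are local equivalences are exactly the trivial fibrations of $\M$. A trivial fibration has both properties, since $J_\cC$ consists of cofibrations. Conversely, suppose that $p:X\to Y$ has both. Then so does $p\pi:QX\to Y$, which is therefore a trivial fibration by $(\ast)$. Hence $p$ is a weak equivalence of $\M$. It also lies in $\inj J$, so it is a trivial fibration.

Axioms M4(i) and M5(i) are therefore inherited from $\M$, and M1--M3 are clear. The small object argument for $J\cup J_\cC$ gives M5(ii), because the first factor of a morphism with cofibrant domain lies in $\sT$ by Lemma \ref{lem:closure}. For M4(ii), let $f\in\sT$, and write $f=pj$ with $j\in\cof(J\cup J_\cC)$ and $p$ a local fibration. Since $j\in\sT$, the morphism $p$ is a local equivalence, hence a trivial fibration. So $f$ lifts against $p$ and is a retract of $j$. Thus $f$ lifts against all local fibrations.

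Finally, an object is fibrant in $L_\cC\M$ if and only if it is fibrant in $\M$ and $J_\cC$-injective. Since $S\subset J_\cC\subset\sT$, Lemma \ref{lem:local} shows that these are the local objects.
\end{proof}

Local fibrations are fibrations, and the trivial fibrations are unchanged. So the identity $\M\to L_\cC\M$ is left Quillen. The universal property completes the proof of Theorem \ref{main}.

\begin{theorem}\label{thm:universal}
Let $\N$ be any semi-model category, and let $F:\M\to\N$ be a left Quillen functor that sends $\cC$ to weak equivalences. Then $F:L_\cC\M\to\N$ is left Quillen.
\end{theorem}

\begin{proof}
Let $U$ be the right adjoint, and let $\sA$ be the class of morphisms that lift against $Up$ for every fibration $p$ of $\N$. By hypothesis, $U$ preserves trivial fibrations and $\cof J\subset\sA$. It therefore suffices to show that $\sT\subset\sA$.

By adjunction, $F$ preserves core cofibrations, and a core cofibration $f$ lies in $\sA$ if and only if $Ff$ is a weak equivalence. So $\cC\subset\sA$, and membership in $\sA$ satisfies two out of three for composable core cofibrations. If a core cofibration $f$ lies in $\sA$, then so does its pushout $\iota_0$. Since $\nabla f\circ\iota_0=e_0$ lies in $\cof J$, it follows that $\nabla f\in\sA$. Hence $S\subset\sA$, and so $\cof(J\cup S)\subset\sA$.

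Now let $f\in\sT$ and consider \eqref{eq:test}. We have just shown that $a$ and $r$ lie in $\sA$. By Lemma \ref{lem:closure}, $r$ and hence $rf$ lie in $\sT$, so $rf$ lifts against $q$ by Lemma \ref{lem:test}. Since $rf=qa$, this makes $rf$ a retract of $a$. Thus both $r$ and $rf$ lie in $\sA$, and therefore so does $f$.
\end{proof}

\section{Applications}\label{sec:app}

Theorem \ref{main} can be substituted for \cite[Theorem A]{BW24} in the applications collected in \cite[\S5]{BW24}. We record one case where it saves a verification, and then compare generating sets.

\subsection{Categories of algebras}

\begin{example}
Consider an accessible monad on a combinatorial model category, and suppose that its algebras carry the transferred semi-model structure. The category of algebras is locally presentable \cite[2.78]{AR94}, and the free algebra functor supplies generating sets. So Theorem \ref{main} localizes it at any set of morphisms. Neither left properness nor cofibrancy of the domains of the generators has to be checked, in the base or in the category of algebras.
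\end{example}

\subsection{Generators with cofibrant domains}

In \cite[Theorem 4.2]{BW24}, all the generating trivial cofibrations of the localization have cofibrant domains. That form is recovered by discarding $J$.

\begin{corollary}\label{cor:tractable}
Suppose that the members of $I$ have cofibrant domains. Then the cofibrations, the local equivalences and $\inj J_\cC$ form a combinatorial semi-model structure, with generating sets $I$ and $J_\cC$. If $J$ can also be chosen with cofibrant domains, this structure is $L_\cC\M$.
\end{corollary}

\begin{proof}
In checking the axioms in Theorem \ref{thm:exists}, we needed $J$ among the generators only to pass from $p\pi\in\inj I$ to $p\in\inj I$. When $i\in I$ has cofibrant domain, every square $i\to p$ factors through $p\pi$, so this step is automatic. Axiom M4(ii) for the resulting structure says that $\sT\subset\cof J_\cC$. If $J$ has cofibrant domains, then $J\subset\sT$, so $\inj J_\cC=\inj(J\cup J_\cC)$.
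\end{proof}

For a model category, the condition on $J$ follows from the condition on $I$ \cite[Corollary 2.7]{Bar10}. In the full generality of Definition \ref{def:semi}, discarding $J$ can create fibrant objects that are not local, which is why we keep it.

\begin{example}
Let $\M=\mathrm{Set}\times\{0<1\}$. Take the weak equivalences to be the morphisms whose first component is a bijection, and the cofibrations to be those whose second component is an identity. Put
\[
I=\{(\varnothing,0)\to(\ast,0),\ (\ast\amalg\ast,0)\to(\ast,0)\},\qquad
J=\{(\varnothing,1)\to(\ast,1)\},
\]
and take the fibrations to be $\inj J$. The cofibrant objects are the pairs $(X,0)$, and every morphism out of one is a fibration. The weak equivalences are exactly $\inj I$, and they are all fibrations. So $\M$ is a combinatorial semi-model category, and $I$ has cofibrant domains.

Take $\cC=\varnothing$. Constant frames give $\map((X,0),(Z,0))\simeq\mathrm{Set}(X,Z)$, so $\sT$ consists of isomorphisms. Generating trivial cofibrations with cofibrant domains would therefore make every object fibrant. But $(\varnothing,1)$ is not fibrant in $\M$, so it is not local.
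\end{example}

\end{document}
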